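# Determining the State of a Bose-Einstein Condensate by Coherently Scattering Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the elastic scattering of identical atoms from a stationary Bose-Einstein condensate in a trap of finite depth, in two and three dimensions. Within Bogoliubov theory we prove that, in a known trap, the scattering amplitude at any single energy determines the condensate wave function up to a constant phase. This holds for every repulsive interaction strength and every stationary arrangement of vortices. Scattering is nonreciprocal exactly when the condensate carries a current, and the cross section of a centered planar vortex is left-right asymmetric at every energy. At high energies we obtain explicit inversion formulas for the density, the superfluid velocity and the trap itself, and we identify the underlying Aharonov-Bohm flux.

---

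A quantized vortex is a defect in the phase of a superfluid, and an image of the density does not reveal its sense of rotation. Since the first observations of vortices in atomic gases [1], their circulation has therefore been measured by other means, such as the splitting of collective modes [2] or interference with a second condensate [3].

Bijlsma and Stoof [4] proposed to probe the phase by scattering atoms identical to those in the condensate. They integrated the Bogoliubov-de Gennes equations numerically for a centered vortex, found a left-right asymmetry, and attributed it semiclassically to an Aharonov-Bohm effect. A related asymmetry is known for phonons in an infinite superfluid [5]. Later work on finite clouds treated condensates without flow and found transparency [6], negative time delays [7], and a Levinson theorem that counts the bound collective modes [8]. An inelastic process gives, to lowest order, the momentum distribution of the cloud [9]. To our knowledge, two questions have remained open: whether the asymmetry persists at all energies and interaction strengths, and how much of the state the elastic data determine. The fixed-energy uniqueness theorems for electric and magnetic potentials [10,11] do not apply. They concern local potentials, whereas the condensate phase enters only through a closed hole channel, whose elimination gives a nonlocal potential.

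In this paper we answer both questions. We take from Martin and Targonski [12] the idea of using singularities of the amplitude at complex angles, and from Faddeev [13] the use of the high-energy limit. The new observation is that the first singularity of the nonreciprocal part of the amplitude comes from the hole channel and measures the current in the tail of the condensate. The Gross-Pitaevskii equation then carries this information into the bulk.

We work in $d=2$ or $3$ dimensions, with $\hbar=2m=1$ and $r=|x|$. The case $d=2$ describes the translationally invariant cloud of Ref. [4]. As in Ref. [8], the trap has finite depth, so that a scattering amplitude exists. We take the trap potential $V$ to be real and smooth, and to decay with all its derivatives faster than any exponential. It may be harmonic over the bulk of the cloud. A stationary state is any nonzero solution $\psi\in H^2(\mathbb R^d)$ of

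$$
(-\Delta+V+g\rho)\psi=\mu\psi,\qquad \mu=-\beta^2<0, \tag{1}
$$

where $g>0$ and $\psi=\sqrt\rho\,e^{i\chi}$. No symmetry or stability is assumed. The current $j={\rm Im}(\bar\psi\nabla\psi)=\rho\nabla\chi$ obeys $\nabla\cdot j=0$.

At frequency $\omega=k^2+\beta^2$, with $k>0$, the particle and hole amplitudes $\Phi=(u,v)^T$ satisfy

$$
\begin{pmatrix}-\Delta-k^2&0\\0&-\Delta+\kappa^2\end{pmatrix}\Phi+\mathsf W\Phi=0,
\qquad
\mathsf W=\begin{pmatrix}W&P\\ \bar P&W\end{pmatrix}. \tag{2}
$$

Here $W=V+2g\rho$, $P=g\psi^2$ and $\kappa^2=k^2+2\beta^2$. Put $R_k=(-\Delta-k^2-i0)^{-1}$, $G_\kappa=(-\Delta+\kappa^2)^{-1}$ and $R={\rm diag}(R_k,G_\kappa)$. We write $(F,F')=\int F^TF'\,dx$, without complex conjugation, and $\widehat F(\xi)=\int e^{-i\xi\cdot x}F\,dx$. For an incoming atom $\Phi^0_p=(e^{ip\cdot x},0)^T$, the scattering state and amplitude are defined by

$$
\Phi_p=\Phi^0_p-R\mathsf W\Phi_p,\qquad T(p',p)=(\Phi^0_{-p'},\mathsf W\Phi_p), \tag{3}
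$$

with $|p|=|p'|=k$. The cross section is proportional to $|T|^2$. The phase of $T$ is also observable, through the interference of the incident and scattered waves [14]. The nonreciprocal part of the amplitude is

$$
N(p',p)=T(p',p)-T(-p,-p').
$$

There are three main results.

**I.** *For given $V$ and $g$, two stationary states with the same amplitude $T$ at one value of $k>0$ differ only by a constant phase factor.*

**II.** *Fix any $k>0$. Then $N\equiv0$ if and only if $j\equiv0$. If $V$ and $\rho$ are even in $x$, then also $|T(p',p)|\equiv|T(-p,-p')|$ if and only if $j\equiv0$. For $d=3$ and a given even trap, $|T|^2$ alone determines the state, up to a constant phase, among all states of even density.*

For a vortex $\psi=\sqrt{\rho(r)}\,e^{il\phi}$ in a rotationally symmetric planar trap, $T$ depends only on the scattering angle $\vartheta$, and exchanging $(p',p)$ with $(-p,-p')$ reverses this angle. Since $|T|^2$ is analytic in $\vartheta$, Result II shows that for $l\ne0$ the cross sections at $\pm\vartheta$ differ for all but finitely many angles, at every energy.

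**III.** *Fix $Q\in\mathbb R^d$ and a unit vector $n\perp Q$, and let $p=Kn-Q/2$ and $p'=Kn+Q/2$, with $K^2=k^2-Q^2/4$. Let $T_W$ be the amplitude for the scalar potential $W$. As $k\to\infty$,*

$$
T=\widehat W(Q)+O(k^{-1}),\qquad
T-T_W=-\frac{g^2}{2k^2}\widehat{\rho^2}(Q)+O(k^{-3}), \tag{4}
$$

$$
N=-\frac{2g^2}{k^3}\,n\cdot\widehat{\rho j}(Q)+O(k^{-4}). \tag{5}
$$

*For given $g$, these formulas determine $V$, $\rho$ and $j$ explicitly. The amplitude on any interval of energies determines both the trap and, up to a constant phase, the state.*

We begin the proofs with the tail of the condensate. The usual comparison argument and elliptic regularity show that $\psi$ and its derivatives are $O(e^{-cr})$ for every $c<\beta$. Hence $\psi=G_\beta S$, where $S=-(V+g\rho)\psi$ and its derivatives are $O(e^{-cr})$ for every $c<3\beta$. Expand the kernel $G_\beta(x-y)$ for $|y|<r/2$. The remaining region contributes an exponentially smaller amount, so for $r\geq1$

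$$
\psi(x)=\frac{e^{-\beta r}}{r^{(d-1)/2}}\big[A(x/r)+\alpha(x)\big],\qquad
\partial^\gamma\alpha=O(r^{-1-|\gamma|}). \tag{6}
$$

Here $A(\theta)=c_d\widehat S(i\beta\theta)$ is real analytic on the unit sphere, with $c_2=(8\pi\beta)^{-1/2}$ and $c_3=1/4\pi$.

The tail fixes the state: *two solutions of Eq. (1) with the same $V$, $g$, $\beta$ and $A$ coincide.* One of them may be zero, so $A\not\equiv0$ for every stationary state. The proof uses two standard devices, Fourier division and a Carleman estimate. The difference $w$ of the solutions obeys

$$
(-\Delta+\beta^2)w=F,\qquad |F|\le Ce^{-2\beta r}|w|,\qquad \widehat F(i\beta\theta)=0 .
$$

Suppose that $e^{cr}w\in L^2$ for all $c<c_0$, as is true for $c_0=\beta$. Then $\widehat F$ is holomorphic in the tube $|{\rm Im}\,\xi|<c_0+2\beta$. In this tube the quadric $\xi\cdot\xi=-\beta^2$ is a smooth, connected complexification of the sphere $\xi=i\beta\theta$, so $\widehat F$ vanishes on it. Therefore $\widehat w=\widehat F/(\xi\cdot\xi+\beta^2)$ is holomorphic in the tube. The denominator exceeds one in modulus outside a bounded set, and the Paley-Wiener theorem lets us replace $c_0$ by $c_0+2\beta$. By iteration, $e^{cr}w\in L^2$ for all $c$.

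Now put $w_\tau=e^{\tau x_1}w$, $F_\tau=e^{\tau x_1}F$ and $s=(\beta^2-\Delta_\perp)^{1/2}$, where $\perp$ refers to the other coordinates. Then

$$
(s+\tau-\partial_1)(s-\tau+\partial_1)w_\tau=F_\tau .
$$

After a transverse Fourier transformation, each factor is inverted by one integration over $x_1$, in the direction in which its exponential kernel does not grow. The first kernel has integral at most $1/\tau$, and the second is bounded by one. With $\|\cdot\|$ the transverse $L^2$ norm,

$$
\sup_{x_1}\|w_\tau\|\le\frac1\tau\int\|F_\tau\|\,dx_1\le\frac{C}{\tau}\sup_{x_1}\|w_\tau\| .
$$

Taking $\tau$ large gives $w=0$.

Next we show that $T$ is well defined at every energy, even if there is a bound state in the continuum. Let $L^2_s$ be the space with norm $\|(1+r)^sF\|_2$. We use Agmon's estimate [15],

$$
\|\partial^\gamma R_k\|_{L^2_1\to L^2_{-1}}\le Ck^{|\gamma|-1},\qquad |\gamma|\le2, \tag{7}
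$$

which holds uniformly for $k$ bounded away from zero. Let $X=e^{-\beta r}L^2$ and $X'=e^{\beta r}L^2$. By Eq. (6), $\mathsf W$ maps $X'$ boundedly into $X$, and by Eq. (7), $\mathsf WR$ is compact on $X$. The source $Y=\mathsf W\Phi_p$ must solve

$$
(1+\mathsf WR)Y=F_p,\qquad F_p=\mathsf W\Phi_p^0 .
$$

For any $Y\in X$, the imaginary part of $(\bar Y,RY)$ is a positive multiple of $\int_{|p'|=k}|(\Phi^0_{-p'},Y)|^2$. For a solution of the homogeneous equation, $(\bar Y,RY)$ is real because $\mathsf W$ is Hermitian. Such a solution therefore does not contribute to $T$. The same argument with $\mathsf W^T$ in place of $\mathsf W$ verifies the Fredholm solvability condition. Applied to the scattering solution, it gives the optical theorem

$$
{\rm Im}\,T(p,p)=-C\int_{|p'|=k}|T(p',p)|^2,\qquad C>0. \tag{8}
$$

Moreover, $R$ is symmetric and $\mathsf W^T$ is the matrix belonging to $\bar\psi$. Inserting $\Phi^0=\Phi+RY$ for both states into Eq. (3) gives

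$$
T_{\bar\psi}(p',p)=T_\psi(-p,-p'). \tag{9}
$$

Choose a bounded operator $M$ on $X$ that is a right inverse of $1+\mathsf WR$ on its range, which is closed. Iterating Eq. (3) then yields the exact representation

$$
T(p',p)=\widehat W(p'-p)-(F'_{p'},RF_p)+(RF'_{p'},M\mathsf WRF_p), \tag{10}
$$

where $F'_{p'}=\mathsf W^T\Phi^0_{-p'}$. Let

$$
\Sigma_c=\{p\in\mathbb C^d:\ p\cdot p=k^2,\ |{\rm Im}\,p|<c\}.
$$

This is a connected complexification of the real sphere, so analytic continuation to it is unique. Since $\mathsf W=O(e^{-2\beta r})$, the last two terms of Eq. (10) are holomorphic on $\Sigma_{2\beta}\times\Sigma_{2\beta}$, and the first is holomorphic on $\Sigma_\beta\times\Sigma_\beta$. The first term cancels in $N$, which therefore continues to the larger domain.

To prove Result I, we follow $T$ and $N$ along the paths

$$
p=qn-i\tau\theta,\qquad p'=\bar p,\qquad q=\sqrt{k^2+\tau^2}, \tag{11}
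$$

where $n\perp\theta$ are real unit vectors. On these paths, the exchange $(p',p)\to(-p,-p')$ is the reversal $n\to-n$. We write $z=\theta\cdot x$.

We need one elementary asymptotic formula. Let $f$ be locally bounded, with $f=r^m[f_0(x/r)+o(1)]$ at infinity and $f_0$ continuous. Laplace's method for the angular integral, followed by the radial integral, gives for $\epsilon\downarrow0$

$$
\int f\,e^{-\lambda r+(\lambda-\epsilon)z}dx
=\Big(\frac{2\pi}{\lambda}\Big)^{\frac{d-1}2}\big[f_0(\theta)+o(1)\big]\frac{\Gamma(\nu)}{\epsilon^{\nu}},
\qquad \nu=m+\frac{d+1}2 . \tag{12}
$$

For $\nu=0$ the last factor becomes $\ln(1/\epsilon)$, and for $\nu<0$ the integral stays bounded.

As $\tau\uparrow\beta$, only the term $\widehat W(\bar p-p)=\int We^{2\tau z}dx$ of Eq. (10) can diverge. Equations (6) and (12) give

$$
T(\bar p,p)=\big[2g|A(\theta)|^2+o(1)\big]\times
\begin{cases}\pi/\sqrt{2\beta(\beta-\tau)},&d=2,\\[2pt] (\pi/\beta)\ln[1/(\beta-\tau)],&d=3.\end{cases} \tag{13}
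$$

Since $A\not\equiv0$, the position of this singularity determines $\beta$, and its strength determines $|A|$.

The phase of $A$ follows from the singularity of $N$ at twice this distance. We claim that, as $\tau\uparrow2\beta$,

$$
\frac{d^4}{d\tau^4}N(\bar p,p)
=-\frac{C_*g^2|A|^2\,n\cdot{\rm Im}(\bar A\nabla_\theta A)+o(1)}{(2\beta-\tau)^{\nu_*}},
\qquad \nu_*=\frac{11-3d}2, \tag{14}
$$

where $C_*>0$ depends only on $d$, $k$ and $\beta$, and $\nabla_\theta$ is the gradient on the sphere.

To derive Eq. (14), let $\beta\le\tau<2\beta$ and put

$$
\varphi=2\beta r-\tau z=\tau(r-z)+(2\beta-\tau)r .
$$

Because $|x/r-\theta|^2=2(r-z)/r$, we have $|\nabla\varphi|\le C(1+\varphi)r^{-1/2}$ for $r\ge1$. The higher derivatives obey $\partial^\gamma\varphi=O(r^{1-|\gamma|})$. If $b$ is any of the functions $Pe^{\tau z}$, $\bar Pe^{\tau z}$ or $We^{\tau z}$, Eq. (6) therefore implies, uniformly in $\tau$,

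$$
|\partial^\gamma\partial_\tau^m b|\le C(1+r)^{m+1-d-|\gamma|/2}\,e^{-\varphi/2}. \tag{15}
$$

Thus each spatial derivative gains a factor $r^{-1/2}$. We also introduce $D=-\Delta-2iq\,n\cdot\nabla$, so that $-\Delta(e^{iqn\cdot x}b)=e^{iqn\cdot x}(q^2+D)b$.

Consider first the last term of Eq. (10), which contains all multiple scattering. Since $q^2-k^2=\tau^2$, we have for every $J$ the exact identity

$$
R_k(e^{iqn\cdot x}b)=e^{iqn\cdot x}\sum_{m<J}\frac{(-D)^mb}{\tau^{2m+2}}
+R_k\Big[e^{iqn\cdot x}\frac{(-D)^Jb}{\tau^{2J}}\Big].
$$

By Eq. (15), the sum and its first four $\tau$ derivatives are polynomially bounded in $x$, uniformly in $\tau$. For large $J$, the bracket and its first four $\tau$ derivatives are uniformly bounded in $L^2_1$. In the hole channel, $G_\kappa$ is bounded on every $L^2_s$. Hence $RF_p$ and $RF'_{p'}$ have four $\tau$ derivatives that are uniformly bounded in $X'$. As $M\mathsf W$ is a fixed bounded map from $X'$ to $X$, this term contributes $O(1)$ to Eq. (14), whatever the interaction strength.

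In the second term of Eq. (10), the particle channel is even in $n$ because $R_k$ is symmetric, so it cancels in $N$. The hole channel contributes $-(b,L^{-1}\bar b)$ to $T$, where now $b=Pe^{\tau z}$, $L=E+D$ and $E=q^2+\kappa^2$. We expand

$$
L^{-1}=E^{-1}-E^{-2}D+E^{-3}D^2-E^{-3}L^{-1}D^3 .
$$

Using ${\rm Im}(\bar P\nabla P)=2g^2\rho j$, the first two terms contribute to $N$ the amount

$$
-\frac{8g^2q}{E^2}\int e^{2\tau z}\rho\,n\cdot j\,dx . \tag{16}
$$

By Eq. (6),

$$
\rho j=e^{-4\beta r}r^{1-2d}\big[|A|^2\,{\rm Im}(\bar A\nabla_\theta A)+O(r^{-1})\big].
$$

Four $\tau$ derivatives of the exponential in Eq. (16) supply a factor $(2z)^4$. Equation (12) with $m=5-2d$ then gives the right-hand side of Eq. (14). Derivatives of the prefactor give less singular terms.

The part of $D^2$ that is odd in $n$ contains three spatial derivatives, and $D^3$ contains at least three. After four $\tau$ derivatives, all remaining contributions are therefore bounded multiples of

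$$
(\partial_\tau^{m_1}b,\ \mathcal K\,\partial^\gamma\partial_\tau^{m_2}\bar b),\qquad m_1+m_2\le4,\quad|\gamma|\ge3 .
$$

Here $\mathcal K$ is either the identity or a convolution with a kernel bounded by $C(1+r)^4G_\kappa(x)$. In both cases it is uniformly bounded on each $L^2_s$. Apply the Cauchy-Schwarz inequality between $L^2_{-s}$ and $L^2_s$, choosing $s$ so that both factors carry the same power of $1+r$. Equations (15) and (12) bound the result by

$$
C\int(1+r)^{9/2-2d}e^{-\varphi}dx=O\big((2\beta-\tau)^{1/2-\nu_*}\big).
$$

This proves Eq. (14).

Two states with the same $T$ thus have the same $\beta$, the same $|A|$, and the same gradient of $\arg A$ wherever $A\neq0$. Their functions $A$ differ by a constant phase factor on an open set, and by analyticity on the whole sphere. Since the tail fixes the state, Result I follows.

We turn to Result II. By Eq. (9) and Result I, $N\equiv0$ holds exactly when $\bar\psi$ is a constant multiple of $\psi$, and this implies $j\equiv0$. Conversely, if $j\equiv0$ then ${\rm Im}(\bar A\nabla_\theta A)=0$, and the argument just given shows that $\bar\psi$ is a constant multiple of $\psi$.

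For the statements about cross sections, let $W$ be even. Write $T=\mathcal R+i\mathcal I$ for real momenta, and continue the real and imaginary parts separately. Since $\widehat W$ is now real for real momenta, both $\mathcal R-\widehat W$ and $\mathcal I$ are holomorphic on $\Sigma_{2\beta}\times\Sigma_{2\beta}$. If two states have the same cross section, then

$$
(\mathcal R_1-\mathcal R_2)(\mathcal R_1+\mathcal R_2)=\mathcal I_2^2-\mathcal I_1^2 . \tag{17}
$$

It suffices to show that $\mathcal R_1=\mathcal R_2$ on every path (11) with $A_1(\theta)\ne0$. These paths cover an open part of the set $\{(\bar p,p)\}$, and a holomorphic function that vanishes there vanishes identically. Equation (17) then gives $\mathcal I_1=\pm\mathcal I_2$. By Eq. (8), the lower sign would force $T_1\equiv0$, contradicting Eq. (13). Hence $T_1=T_2$, and Result I applies.

Take first $\psi_2=\bar\psi_1$, so that $W_1=W_2$. Then $\mathcal R_1-\mathcal R_2$ and the right-hand side of Eq. (17) are analytic at $\tau=\beta$. The sum $\mathcal R_1+\mathcal R_2$ diverges there as an inverse square root or a logarithm, which no ratio of analytic functions can do. Hence $\mathcal R_1=\mathcal R_2$, which proves the second statement of Result II.

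Now let $d=3$, and take any two states of even density with the same cross section. They have the same $\beta$, because this is where $\mathcal R^2+\mathcal I^2$ first diverges. Let a tilde denote the Fourier transform perpendicular to $\theta$, with variable $\eta$, and put $s=\sqrt{\beta^2+\eta^2}$. Then

$$
\tilde\psi(z,\eta)=\frac1{2s}\int e^{-s|z-y|}\tilde S(y,\eta)\,dy .
$$

For $z>0$ and $s<3\beta/2$, this equals $e^{-sz}\widehat S(\eta+is\theta)/2s+O(e^{-2\beta z})$. The part with $s>3\beta/2$ has transverse norm $O(e^{-3\beta z/2})$. By Plancherel's theorem, and up to a function analytic at $\tau=\beta$,

$$
\int We^{2\tau z}dx=\int_\beta^{3\beta/2}\frac{a(s)\,ds}{s-\tau},\qquad
a(s)=\frac{g}{16\pi^2s}\int_0^{2\pi}|\widehat S(\eta+is\theta)|^2\,d\arg\eta .
$$

The angular integral is analytic in $\eta^2=s^2-\beta^2$, and $a(\beta)=2\pi g|A(\theta)|^2/\beta$. Thus

$$
\mathcal R=a(\tau)\ln[1/(\beta-\tau)]+h(\tau),
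$$

with $a$ and $h$ analytic at $\beta$. Different powers of the logarithm are linearly independent over analytic functions, so Eq. (17) requires $a_1^2=a_2^2$ and $a_1h_1=a_2h_2$. Since $a_1(\beta)>0$ and $a_2(\beta)\ge0$, we get $a_1=a_2$ and $h_1=h_2$. This completes the proof of Result II.

To prove Result III, put $H=-\Delta+W$. For large $k$, the operator $G=(H+\kappa^2)^{-1}$ has norm $O(k^{-2})$ on $L^2$, and a Neumann series extends Eq. (7) to the outgoing resolvent of $H$. Let $\phi$ and $\phi'$ be the scattering states of $H$ with incoming momenta $p$ and $-p'$. In $L^2_{-1}$, they differ from plane waves by $O(k^{-1})$, and their gradients differ from those of plane waves by $O(1)$.

Eliminating the hole amplitude gives $(H-k^2)u=PG\bar Pu$. Hence $u-\phi=O(k^{-3})$ in $L^2_{-1}$, and the two-potential formula yields

$$
T=T_W-(P\phi',G\bar P\phi)+O(k^{-5}).
$$

Since $k^2+\kappa^2=2\omega$, we have $2\omega G\bar P\phi=\bar P\phi-G[H,\bar P]\phi$, and similarly for $P\phi'$. Therefore

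$$
(P\phi',G\bar P\phi)=\frac{g^2(\phi',\rho^2\phi)}{2\omega}
-\frac{(P\phi',[H,\bar P]\phi)}{4\omega^2}
+\frac{([H,P]\phi',G[H,\bar P]\phi)}{4\omega^2}.
$$

Each commutator term, such as $[H,\bar P]\phi=-2\nabla\bar P\cdot\nabla\phi-\phi\Delta\bar P$, has norm $O(k)$. The last term is thus $O(k^{-4})$. In the middle term we may replace $\phi$ and $\phi'$ by plane waves, with an error of the same order. Using $P\nabla\bar P=\tfrac12\nabla|P|^2-2ig^2\rho j$ and $p\cdot Q=O(1)$, we obtain

$$
T=T_W-\frac{g^2}{2\omega}(\phi',\rho^2\phi)-\frac{g^2}{k^3}\,n\cdot\widehat{\rho j}(Q)+O(k^{-4}). \tag{18}
$$

This gives Eq. (4). Under $\psi\to\bar\psi$ the first two terms are unchanged and the third changes sign, so Eq. (9) gives Eq. (5).

The inversion now proceeds as follows. The first formula in Eq. (4) gives $W$, and hence $T_W$. The second gives $\rho$, and hence $V=W-2g\rho$. Equation (5) gives the transverse part of $\rho j$, that is,

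$$
B\equiv\nabla\times(\rho j)=2\rho\,\nabla\rho\times\nabla\chi=2\rho\,\nabla\times j .
$$

Together with $\nabla\cdot j=0$, this yields

$$
j=\nabla\times(-\Delta)^{-1}\frac{B}{2\rho}. \tag{19}
$$

The quotient is smooth, since it equals $\nabla\times j$. Finally, $\rho$ and $j$ fix $\beta$, $|A|$ and the gradient of $\arg A$, and therefore the state.

For data on an interval of energies, note that $\mathsf WR$ is a holomorphic family of compact operators on $X$ for $k$ near the positive axis. Its norm is small for large real $k$. By the analytic Fredholm theorem, $T$ is meromorphic in $k$ at fixed directions, so its values on an interval determine its high-energy behavior. This proves Result III.

Equation (5) also gives the Aharonov-Bohm interpretation a precise form. Its leading term is the nonreciprocal Born amplitude of the magnetic Hamiltonian $(-i\nabla-\mathcal A)^2$, with $\mathcal A=g^2\rho^2\nabla\chi/2k^4$. Consider a closed curve on which the density has a constant value $\rho_0>0$, and which encloses vortices of total winding number $l$. The flux through this curve is

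$$
\oint\mathcal A\cdot dx=\pi l\,\Big(\frac{g\rho_0}{k^2}\Big)^2 . \tag{20}
$$

The flux through density contours is thus quantized, for any shape of the cloud and any positions of the vortices.

To leading order, Eq. (20) equals $4\pi l|v/u|^2$, because $|v/u|\simeq g\rho_0/2k^2$. The Berry phase estimated in Ref. [4] is $-2\pi l(|u|^2+|v|^2)$, with $|u|^2-|v|^2=1$. Modulo $2\pi$, it has the same leading magnitude but the opposite sign. That estimate omits the kinetic term. As a heuristic check, which is not used in the proofs, the Doppler shift of the local Bogoliubov dispersion gives the phase $-2\pi l/(|u|^2+|v|^2)$ modulo $2\pi$. This agrees with Eq. (20) at high energies and with the phonon result [5] at low energies.

In summary, the elastic scattering of identical atoms at one energy determines a stationary condensate in a known trap completely, including the positions and charges of all its vortices. Every superflow makes the scattering nonreciprocal at every energy, and an interval of energies determines the trap as well. These statements are exact within Bogoliubov theory for a static condensate, which leaves out inelastic collisions. Results I and II rest on analytic continuation, and we have not obtained bounds on their sensitivity to noise or on the size of the asymmetry at low energies. Equations (4), (5) and (19) need no such continuation. The extension to moving vortices remains open.

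---

[1] M. R. Matthews *et al.*, Phys. Rev. Lett. **83**, 2498 (1999); K. W. Madison *et al.*, Phys. Rev. Lett. **84**, 806 (2000).

[2] F. Chevy, K. W. Madison, and J. Dalibard, Phys. Rev. Lett. **85**, 2223 (2000).

[3] S. Inouye *et al.*, Phys. Rev. Lett. **87**, 080402 (2001).

[4] M. J. Bijlsma and H. T. C. Stoof, arXiv:cond-mat/9907169 (1999).

[5] A. L. Fetter, Phys. Rev. **136**, A1488 (1964); E. B. Sonin, Phys. Rev. B **55**, 485 (1997).

[6] A. Wynveen *et al.*, Phys. Rev. A **62**, 023602 (2000).

[7] U. V. Poulsen and K. Mølmer, Phys. Rev. A **67**, 013610 (2003).

[8] J. Brand, I. Häring, and J.-M. Rost, Phys. Rev. Lett. **91**, 070403 (2003).

[9] A. B. Kuklov and B. V. Svistunov, Phys. Rev. A **60**, R769 (1999).

[10] R. G. Novikov, Commun. Math. Phys. **161**, 569 (1994).

[11] G. Eskin and J. Ralston, Commun. Math. Phys. **173**, 199 (1995).

[12] A. Martin and G. Targonski, Nuovo Cimento **20**, 1182 (1961).

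[13] L. D. Faddeev, Vestn. Leningr. Univ. **11** (7), 126 (1956).

[14] R. G. Novikov, Bull. Sci. Math. **139**, 923 (2015).

[15] S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **2**, 151 (1975).
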